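\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\def\be#1{\begin{equation}\label{#1}}
\def\ee{\end{equation}}
\def\eq#1{(\ref{#1})}
\def\av#1{\langle #1\rangle}
\def\cc{\mathbf{c}}
\def\dd{\,{\rm d}}
\def\eps{\varepsilon}

\begin{document}

\title{Fast and slow thermal processes in finite harmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evolution of the kinetic temperature is studied in a periodic harmonic lattice consisting of $N^d$ unit cells. The dimension $d$, the number of degrees of freedom per cell and the finite range of interaction are arbitrary. For an infinite lattice, Kuzkin and Krivtsov represented the temperature as the sum of a fast oscillating term and a slow ballistic term. We prove that the same expression holds in the finite lattice, at every site and every time $t$, with an error controlled by $\exp(-c\ln^3N/\ln^2(N+|t|))$. The constants do not depend on the force constants. The expression is therefore valid as long as $\ln t=o(\ln^{3/2}N)$, which exceeds every power of the time needed for a wave to cross the sample. At later times recurrences occur, but we show that any time interval of comparable length contains only a bounded number of short episodes in which the expression fails. The proofs combine Vinogradov's method for exponential sums with bounds for high derivatives of an algebraic dispersion relation. A chain with long-range springs shows that a restriction on the interaction is necessary.
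\end{abstract}

\section{Introduction}

Fourier's law describes samples that are large compared with the phonon mean free path. In small and pure crystals this need not be the case, and heat is then carried ballistically. The harmonic crystal is the basic model of this regime. Its steady state between two thermostats has been studied since the work of Rieder, Lebowitz and Lieb~\cite{RLL}.

Unsteady problems are usually posed for an {\it infinite} lattice. At times proportional to the length scale of the initial data, the energy obeys a transport equation, which is derived rigorously in papers~\cite{DPST,DS,Mielke,HLTT}. Kuzkin and Krivtsov~\cite{KK} considered scalar lattices with random initial velocities. By formal continualization they found the explicit expression $T\approx T_F+T_S$ for the kinetic temperature. Here $T_F$ describes equilibration of kinetic and potential energies (fast process), and $T_S$ describes ballistic heat transfer (slow process). The expression is extended to polyatomic lattices in paper~\cite{Kuzkin} and is obtained for the chain by asymptotic methods in paper~\cite{Gavrilov}. It predicts irreversible relaxation, which in paper~\cite{KK} is attributed to the infinite size of the system.

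Real samples and simulation cells are {\it finite}. In a sample of side $N$, waves return after a time of order $N$, and the motion is almost periodic. For a uniformly heated chain, the returning waves produce the thermal echoes described in paper~\cite{Echo}. For free lattice systems, Gluza, Eisert and Farrelly~\cite{GEF} proved equilibration at every moment up to a time of order $N$, using the Kusmin--Landau bound for exponential sums. The results known to us for much longer times are statistical. They concern mean recurrence times~\cite{HMW,MM,RPA}, typical moments in a sufficiently long interval~\cite{Tasaki}, or random Hamiltonians~\cite{KO}. They do not exclude that a given lattice restores its initial temperature at, say, $t=N^2$ or $t=N^{10}$.

The goal of this paper is to prove the formula of paper~\cite{KK} for finite lattices, at every moment of a superpolynomially long time interval. The temperature is expressed through sums over the allowed wave vectors (section~\ref{s-temp}). These sums are replaced by integrals, although neighboring terms may differ in phase by far more than $2\pi$ (section~\ref{s-cont}). This is the main step. It relies on Vinogradov's method~\cite{IK,Ford}, and the new ingredient is a two-sided estimate for high derivatives of an arbitrary algebraic phase (appendix~\ref{a-der}). The resulting error bound is Theorem~1 (section~\ref{s-main}). Theorem~2 covers all later times (section~\ref{s-late}). The chain and the square lattice serve as examples (sections~\ref{s-chain}, \ref{s-square}).

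\section{Equations of motion and initial conditions}

Unit cells are numbered by vectors $x\in\mathbb Z^d$, and each cell has $n$ degrees of freedom. The displacements, multiplied by square roots of the masses, form a column $u(x)\in\mathbb R^n$. It satisfies
\be{EM}
 \ddot u(x)=-\sum_{|a|_\infty\le\rho}\Phi_a\,u(x+a),\qquad \Phi_{-a}=\Phi_a^{\top},
\ee
where $\Phi_a$ are real matrices of force constants and $\rho$ is the range of interaction. The function $u$ has period $N\ge2$ in each coordinate. The scalar lattices of paper~\cite{KK} correspond to $n=1$, $d\le 2$.

The dynamical matrix is
\be{Om}
 \Omega(k)=\sum_a\Phi_ae^{ik\cdot a},\qquad k\in B=\mathbb R^d/2\pi\mathbb Z^d .
\ee
We assume only stability, $\Omega(k)\ge0$. The eigenvalues are denoted by $\omega_1^2\le\dots\le\omega_n^2$, and the unit of time is chosen so that $0\le\omega_j\le1$. The branches $\omega_j$ may vanish, cross, or be flat. The group velocities $\cc_j=\nabla\omega_j$ exist almost everywhere. In integrals over $B$, the measure is normalized to have total mass one.

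Initial displacements vanish. Initial velocities $v_0(x)$ are centered random variables with
\be{IC}
 \av{v_0(x)v_0(y)^{\top}}=\delta_{xy}\,T_0(x)\,I,\qquad T_0(x)=\theta(x/N),
\ee
for $x,y$ in the periodic sample. Here $\av{\dots}$ is the expectation, $I$ is the identity matrix, and the Boltzmann constant is set to one. The profile $\theta\ge0$ is a continuous function on $\mathbb R^d$ with period one in each coordinate. Its modulus of continuity is denoted by $\varpi$.

Throughout the main text, $C$ and $c$ denote positive constants that depend only on $d,n,\rho$. Their values may change from line to line.

\section{Kinetic temperature. Exact representation}\label{s-temp}

This section expresses the temperature $T(x,t)=\av{|\dot u(x,t)|^2}/n$ through exponential sums.

Let $B_N\subset B$ be the grid with step $2\pi/N$. The solution of equation~\eq{EM} is
\be{G}
 \dot u(x,t)=\sum_yG(x-y,t)v_0(y),\qquad
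 G(x,t)=\frac1{N^d}\sum_{k\in B_N}e^{ik\cdot x}\cos\bigl(t\sqrt{\Omega(k)}\bigr).
\ee
By condition~\eq{IC},
\be{conv}
 T(x,t)=\sum_yp(y,t)\,T_0(x-y),\qquad p=\frac1n{\rm tr}\,GG^{\top}\ge0,\qquad \sum_yp(y,t)\le1 .
\ee
The last inequality follows from Parseval's identity.

The linear map~\eq{conv} multiplies the harmonic $e^{iq\cdot x}$, where $q=2\pi m/N$ and $m\in\mathbb Z^d$, by
\be{M}
 M(q,t)=\frac1{nN^d}\sum_{k\in B_N}\sum_{j,l}
 |\xi_j(k+q)^*\xi_l(k)|^2\cos\bigl(\omega_j(k+q)t\bigr)\cos\bigl(\omega_l(k)t\bigr).
\ee
Here $\xi_j$ are orthonormal eigenvectors of $\Omega$. Replacing the squared scalar products by $\delta_{jl}$ changes $M$ by at most $C|q|$ (appendix~\ref{a-long}). Thus, for all $t$,
\be{MS}
 \Bigl|M-\frac1{2n}\sum_{j}{\rm Re}\,(S_j^++S_j^-)\Bigr|\le C|q|,\qquad
 S_j^\pm=\frac1{N^d}\sum_{k\in B_N}e^{it(\omega_j(k+q)\pm\omega_j(k))}.
\ee

\section{Continualization}\label{s-cont}

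We now pass to the continuum, first in the wave vector and then in the spatial variable. The first passage rests on the following statement, which is proved in appendices~\ref{a-der} and~\ref{a-sum}.

\medskip\noindent
{\bf Lemma.} {\it Let $f$ be a real continuous function on $[0,2\pi]$ with $|f|\le\tau$, where $\tau\ge1$. Suppose that $P(e^{ik},f(k))\equiv0$ for a nonzero complex polynomial $P$ of degree at most $D$. Then for all $N\ge2$
\be{lemma}
 \Bigl|\frac1N\sum_{\ell=0}^{N-1}e^{if(2\pi\ell/N)}-\frac1{2\pi}\int_0^{2\pi}e^{if(k)}\dd k\Bigr|
 \le C_DN^{-c_D/\lambda^2},\qquad \lambda=\frac{\ln (N\tau)}{\ln N},
\ee
where $C_D,c_D>0$ depend only on $D$.}
\medskip

We check that the Lemma applies to the phases in formula~\eq{MS}. Fix all components of $k$ except $k_1$, and put $z=e^{ik_1}$. The functions
\[
 \Delta_1(z,u)=z^{n\rho}\det\bigl(u^2I-\Omega(k+q)\bigr),\qquad
 \Delta_2(z,u)=z^{n\rho}\det\bigl(u^2I-\Omega(k)\bigr)
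\]
are polynomials with leading coefficient $z^{n\rho}$ in $u$. The resultant of $\Delta_1(z,u)$ and $\Delta_2(z,w-u)$ with respect to $u$ is a nonzero polynomial in $(z,w)$. Its degree is bounded in terms of $n$ and $\rho$, and it vanishes at $w=\omega_j(k+q)\pm\omega_j(k)$. Multiplying the phase by $t$ does not increase the degree.

The Lemma therefore applies with $\tau=1+2|t|$, uniformly in the fixed components of $k$. Note that $N\tau\le(N+|t|)^2$. Replacing summation by integration in one coordinate after another, we obtain
\be{SI}
 \Bigl|S_j^\pm-\int_Be^{it(\omega_j(k+q)\pm\omega_j(k))}\dd k\Bigr|\le C\eps_1,\qquad
 \eps_1=\exp\Bigl(-\frac{c_1\ln^3N}{\ln^2(N+|t|)}\Bigr),
\ee
with a constant $c_1=c_1(n,\rho)\in(0,1]$.

The second passage is an auxiliary long-wave estimate (appendix~\ref{a-long}). For all $t$, the integrals in formula~\eq{SI} differ by at most $C|q|$ from
\be{F}
 F_j^+=\int_Be^{2it\omega_j}\dd k,\qquad F_j^-=\int_Be^{it\,q\cdot\cc_j}\dd k ,
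\ee
respectively. Thus
\be{SF}
 |S_j^\pm-F_j^\pm|\le C(|q|+\eps_1).
\ee

\section{Fast and slow thermal processes in a finite lattice}\label{s-main}

In this section the harmonics are summed. The fast and slow terms are defined as for the infinite lattice~\cite{KK,Kuzkin}:
\be{TFTS}
\begin{array}{l}
 \displaystyle T_F=\frac{T_0(x)}{2n}\sum_{j=1}^n\int_B\cos(2\omega_jt)\dd k,\\[4mm]
 \displaystyle T_S=\frac1{4n}\sum_{j=1}^n\int_B\bigl(T_0(x+\cc_jt)+T_0(x-\cc_jt)\bigr)\dd k .
\end{array}
\ee
The error is denoted by $E(t)=\max_x|T-T_F-T_S|$.

\medskip\noindent
{\bf Theorem 1.} {\it For every stable lattice~\eq{EM}, every continuous profile $\theta$, all $N\ge2$ and all real $t$,
\be{main}
 E(t)\le C\bigl(\varpi(\eps)+\eps\max\theta\bigr),\qquad
 \eps=\exp\Bigl(-\frac{c\,\ln^3N}{\ln^2(N+|t|)}\Bigr).
\ee
The constants depend only on $d$, $n$ and $\rho$.}
\medskip

{\it Proof.} The map $T_0\mapsto T_F+T_S$ multiplies $e^{iq\cdot x}$ by $\frac1{2n}\sum_j{\rm Re}\,(F_j^++F_j^-)$. By formulas~\eq{MS} and~\eq{SF}, a single harmonic of unit amplitude therefore has error at most $C(|q|+\eps_1)$.

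By Jackson's theorem, for each integer $L\ge1$ there is a trigonometric polynomial $\theta_L$, of degree at most $L$ in each variable, such that
\[
 |\theta-\theta_L|\le C\varpi(1/L),\qquad |\theta_L|\le\max\theta .
\]
By Parseval's identity, the moduli of its Fourier coefficients sum to at most $(2L+1)^{d/2}\max\theta$. Neither of the maps~\eq{conv}, \eq{TFTS} increases the maximum norm. Since $1/N\le\eps_1$, it follows that
\[
 E(t)\le C\varpi(1/L)+CL^{d/2+1}\eps_1\max\theta .
\]
Taking $\eps=\eps_1^{1/(d+4)}$ and $L=\lceil1/\eps\rceil$ gives formula~\eq{main}. \hfill$\square$
\medskip

For $|t|\le N^A$ with $A\ge1$, we have $\eps\le N^{-c/(4A^2)}$. For a H\"older profile, the error is then a negative power of $N$. More generally, for any continuous profile,
\be{range}
 E(t)\to0\quad\mbox{as}\quad N\to\infty,\qquad\mbox{provided that}\quad \ln(1+|t|)=o(\ln^{3/2}N).
\ee
Thus the formula of the infinite lattice remains valid while the waves cross the sample a superpolynomial number of times.

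{\bf Remark.} Theorem~1 also holds for a rectangular sample $N_1\times\dots\times N_d$ with $T_0(x)=\theta(x_1/N_1,\dots,x_d/N_d)$ and $N=\min N_i$. The proof is the same, because the right side of formula~\eq{lemma} decreases with $N$.

{\bf Remark.} The result extends to a single realization. Suppose that the components $v$ of the initial velocities are independent and satisfy $\av{\exp(v^2/b^2)}\le2$ for some $b>0$. For a weight $|\varphi|\le1$, put
\[
 \mathcal T(t)=\frac1{nN^d}\sum_x\varphi(x)|\dot u(x,t)|^2,\qquad
 \av{\mathcal T(t)}=\frac1{N^d}\sum_x\varphi(x)T(x,t).
\]
This is a quadratic form in $nN^d$ independent variables, and its matrix has norm at most $1/(nN^d)$. The Hanson--Wright inequality~\cite{RV} shows that, for $0<\delta\le1$, the probability of $|\mathcal T-\av{\mathcal T}|>b^2\delta$ is at most $2\exp(-c\delta^2N^d)$. By the same inequality, $\sum_x|v_0|^2\le2b^2nN^d$ with probability at least $1-2\exp(-cN^d)$. On this event $|\dot{\mathcal T}|\le4b^2$ for all $t$.

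Take $\delta=N^{-d/4}$ and apply the union bound on a time grid of step $\delta$. Then, with probability at least $1-C\exp(-cN^{d/2})$,
\[
 |\mathcal T(t)-\av{\mathcal T(t)}|\le Cb^2N^{-d/4}\qquad\mbox{for all }|t|\le\exp(N^{d/4}).
\]
So an individual trajectory follows formulas~\eq{TFTS}, after spatial averaging, throughout the range~\eq{range}.

\section{Arbitrarily large times. Recurrences}\label{s-late}

Here we show that formulas~\eq{TFTS} eventually fail, and that the failures are rare on every part of the time axis.

Suppose first that no branch is constant on an open set. Then $T_F\to0$ by the Riemann--Lebesgue lemma. Choose $t_0$ such that $|T_F|\le0.1\max\theta$ for $t\ge t_0$. By Dirichlet's approximation theorem, there is a time $t$ with
\be{Dir}
 t_0\le t\le t_0\,20^{\,nN^d}
\ee
at which all $nN^d$ phases $\omega_j(k)t$, $k\in B_N$, are within $\pi/10$ of multiples of $2\pi$. At this time $G(0,t)\ge0.95\,I$, so formula~\eq{conv} gives $T\ge0.9\,T_0$. On the other hand, $T_F+T_S\le0.6\max\theta$. Hence $E(t)\ge\frac14\max\theta$ for large $N$, and some restriction on $t$ in formula~\eq{range} is unavoidable.

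\medskip\noindent
{\bf Theorem 2.} {\it Fix a stable lattice~\eq{EM}, a continuous profile $\theta$ and $\delta>0$. There is a number $K$ such that the following holds for all sufficiently large $N$. In any time interval of length
\[
 \tau_N=\exp\bigl(K^{-1}\ln^{3/2}N\bigr),
\]
wherever it is located, the set of times with $E(t)>\delta$ can be covered by at most $K$ intervals of length $KN$.}
\medskip

{\it Proof.} Approximate $\theta$ within $\delta/4$ by a trigonometric polynomial and use formula~\eq{MS}. We obtain $\gamma\in(0,1]$ and a finite set of triples $(m,j,\pm)$, both independent of $N$, with the following property. If $N$ is large and $E(t)>\delta$, then
\be{bad}
 |S_j^\pm(t)-F_j^\pm(t)|>2\gamma
\ee
for one of the triples. It suffices to treat one triple, and we omit its indices. Put $f=\omega_j(k+q)\pm\omega_j(k)$. Put $f_0=2\omega_j$, $h=\omega_j$ for the upper sign, and $f_0=q\cdot\cc_j$, $h=m\cdot\cc_j$ for the lower sign.

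We first separate the part that does not decay. Up to a null set, $B$ consists of finitely many connected open pieces with null boundaries on which $\omega_j$ is analytic (appendix~\ref{a-long}). Let $U$ be the union of the pieces on which $h$ is constant. Let $A$ be the set of $k\in B_N$ for which the segment $[k,k+q]$ lies in one such piece. On $A$ the phase $f$ equals the constant value of $f_0$ on the piece. The fraction of grid points that a piece contributes to $A$ tends to its measure. Therefore, as $N\to\infty$ and uniformly in $t$,
\be{prime}
 S-F=S'-F'+o(1),\qquad S'=\frac1{N^d}\sum_{k\in B_N\setminus A}e^{itf},\qquad F'=\int_{B\setminus U}e^{itf_0}\dd k .
\ee

Outside $U$ we have $\nabla h\ne0$ almost everywhere, so the distribution of $h$ there is absolutely continuous. By the Riemann--Lebesgue lemma, $|F'(t)|\le\gamma^2/8$ for $|t|\ge K_0N$, where $K_0$ does not depend on $N$. For large $N$ and $|t|\le\tau_N$ we have $\eps_1\le\exp(-c_1K^2/4)$. If $K$ and then $N$ are large, formulas~\eq{SF} and~\eq{prime} give
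\be{small}
 |S'(t)|\le\gamma^2/2\qquad\mbox{for}\quad K_0N\le|t|\le\tau_N .
\ee
Moreover, inequality~\eq{bad} implies $|S'(t)|\ge\gamma$ at any time with $|t|\ge K_0N$.

We now use the large values argument of Hal\'asz and Montgomery~\cite{Mont}. Let $t_1,\dots,t_H$ be such times in an interval of length $\tau_N$, separated from each other by at least $K_0N$. Choose $|\chi_a|=1$ so that $\chi_aS'(t_a)=|S'(t_a)|$. The Cauchy--Schwarz inequality and formula~\eq{small} yield
\[
 H^2\gamma^2\le\frac1{N^d}\sum_{k\in B_N\setminus A}\Bigl|\sum_a\chi_ae^{it_af}\Bigr|^2
 \le\sum_{a,a'}|S'(t_a-t_{a'})|\le H+\frac{H^2\gamma^2}2 .
\]
Hence $H\le2/\gamma^2$. Take a maximal separated family. The intervals of length $2K_0N$ centered at its points and at $t=0$ cover all times in the given interval that satisfy~\eq{bad}. Summing over the triples and enlarging $K$ completes the proof. \hfill$\square$
\medskip

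Thus, in every interval longer than $\tau_N$, formulas~\eq{TFTS} are accurate to within $\delta$ except for a fraction of time at most $2K^2N/\tau_N$. This fraction decreases faster than any power of $N$. No arithmetic condition on $N$ or on the frequencies is needed.

\section{Example: one-dimensional chain}\label{s-chain}

For the chain with nearest-neighbor springs, $\omega=2\omega_*|\sin(k/2)|$, and $2\omega_*=1$ in our units. Take $T_0=B_1+B_0\sin(2\pi x/N)$ with $B_1\ge B_0\ge0$. Formulas~\eq{TFTS} reduce to Bessel functions~\cite{KK}:
\be{sin}
 T_F+T_S=\frac{T_0(x)}2J_0(4\omega_*t)+\frac{B_1}2+\frac{B_0}2J_0\Bigl(\frac{2\pi\omega_*t}N\Bigr)\sin\frac{2\pi x}N .
\ee
By Theorem~1, this expression describes a ring of $N$ particles with error at most $CB_1N^{-c/A^2}$ for all $|t|\le N^A$. The sinusoidal profile decays during a time of order $N$ and does not reappear within the range~\eq{range}.

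The error cannot decrease faster than a power of $N$. For uniform heating, the exact solution (see paper~\cite{Echo}) is
\be{echo}
 T-T_F-T_S=T_0\sum_{r\ge1}J_{2rN}(4\omega_*t).
\ee
At $4\omega_*t=2N$ all terms are positive, and $J_{2N}(2N)\ge cN^{-1/3}$. This is the first thermal echo. Theorem~1 bounds the sum of all echoes, including the times at which very many of them overlap.

{\bf Remark.} The restriction on the range cannot simply be dropped. Connect particles at distance $r$ by springs of stiffness $24/(\pi r)^4$, for all $r\ge1$. Then
\[
 \omega^2=\frac{48}{\pi^4}\sum_{r\ge1}\frac{1-\cos rk}{r^4},\qquad \omega=\frac{k(2\pi-k)}{\pi^2},\qquad 0\le k\le2\pi .
\]
This dispersion law is familiar from the Calogero--Sutherland model. The frequencies of the ring are $4\ell(N-\ell)/N^2$. The initial temperature is therefore restored exactly at $t=\pi N^2/2$, whereas $T_F+T_S\le(\frac12+o(1))\max\theta$ at that time.

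\section{Example: out-of-plane vibrations of a square lattice}\label{s-square}

For the stretched square lattice,
\[
 \omega=2\omega_*\sqrt{\sin^2\frac{k_1}2+\sin^2\frac{k_2}2},\qquad
 \cc=\frac{\omega_*^2}{\omega}(\sin k_1,\ \sin k_2).
\]
The functions $\omega$ and $m\cdot\cc$, $m\ne0$, are analytic and nonconstant on the connected set $B\setminus\{0\}$. By the Riemann--Lebesgue lemma, $F^+\to0$ as $t\to\infty$, and $F^-\to0$ for $m\ne0$ as $t/N\to\infty$. Let $\bar\theta$ be the mean value of $\theta$. Theorem~1 and approximation by trigonometric polynomials give
\be{uniform}
 \max_x|T-\bar\theta/2|\to0\qquad\mbox{if}\quad N\to\infty,\quad t/N\to\infty,\quad\ln t=o(\ln^{3/2}N).
\ee

Now let one half of the sample have initial temperature $T_1$ and the other half $T_2$. This is the periodic version of the contact problem of paper~\cite{KK}. The profile lies between two continuous profiles whose means are arbitrarily close. The kernel in formula~\eq{conv} is nonnegative, so formula~\eq{uniform} holds for this profile too.

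Thus the hot and cold halves reach the common temperature $(T_1+T_2)/4$. Every particle keeps this temperature, up to a vanishing error, at all times in the range~\eq{uniform}.

\section{Conclusions}

The representation of the kinetic temperature as a sum of fast and slow terms was proved for finite periodic lattices with arbitrary stable interactions of finite range. It holds at every site and every time with $\ln t=o(\ln^{3/2}N)$, with the error bound~\eq{main}. At later times it fails only during rare episodes whose duration is at most of order $N$. An infinite system is therefore not needed for irreversible relaxation on any polynomial time scale.

The time of the first failure is not determined. For lattices without flat branches, it lies between $\exp(c'\ln^{3/2}N)$ and the exponential bound~\eq{Dir}, where $c'>0$ depends on the profile and the required accuracy. The exponent $3/2$ is the usual limit of Vinogradov's method, and we do not claim that it is optimal. The constant $c$ given by the proof is small, so the estimates are asymptotic in nature. Only periodic boundary conditions were treated.

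\appendix

\section{Appendix. Long-wave estimates}\label{a-long}

This appendix justifies formula~\eq{MS} and the replacement~\eq{F}.

Call a set or a function {\it tame} if it can be defined from polynomial inequalities and from sines and cosines of bounded arguments, using logical operations and quantifiers over real numbers. Such objects are definable in the o-minimal structure $\mathbb R_{\rm an}$ and have the following properties~\cite{DM}.
\begin{enumerate}
\item[(i)] Let a tame function of one variable depend tamely on parameters. Apart from a bounded number of points, its domain consists of a bounded number of intervals on which it is $C^1$ and monotone. The bounds do not depend on the parameters.
\item[(ii)] In a tame family of nonempty sets, a point of each set can be selected tamely.
\item[(iii)] A tame function on a cube is analytic on finitely many connected open sets that have null boundaries and cover the cube up to a null set.
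\end{enumerate}
We count the force constants among the parameters, so the bounds depend only on $d,n,\rho$. Property (i) is used for oscillatory integrals in a similar way in paper~\cite{BGZZ}.

The branches $\omega_j$ are tame. By (ii), the eigenvectors $\xi_j$ can be chosen tame. By (i), their total variation along any coordinate circle in $B$ is at most $C$. So the grid average of the change of $\xi_j$ over one grid step is at most $C/N$. The vector $q$ consists of $\sum_i|m_i|$ steps, and therefore
\[
 \frac1{N^d}\sum_{k\in B_N}|\xi_j(k+q)-\xi_j(k)|\le C|q| .
\]
The squared scalar product in formula~\eq{M} differs from $\delta_{jl}$ by at most $2|\xi_j(k+q)-\xi_j(k)|$. This proves formula~\eq{MS}.

For the replacement~\eq{F} we may assume that $0<h=|q|\le1$. Slice the cube $[0,2\pi]^d$ into chords parallel to $q$, and write $w(s)=\omega_j(k_0+sq/h)$ on the line containing a chord. Discard the points $s$ within distance $h$ of a point where $w$ is not $C^1$. By (i), their measure is at most $Ch$. For the remaining $s$, the mean value and intermediate value theorems give $\sigma_\pm(s)\in[0,h]$ such that
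\[
 w(s+h)-w(s)=h\,w'(s+\sigma_-),\qquad w(s+h)+w(s)=2w(s+\sigma_+).
\]
We take the least solutions, which are tame.

By (i), the remaining set splits into at most $C$ intervals $(a,b)$ on which $\sigma=\sigma_\pm$ is $C^1$ and monotone. On each of them $\int_a^b|\sigma'|\dd s\le h$. Let $\psi=e^{2itw}$ for the upper sign and $\psi=e^{ithw'}$ for the lower sign. Then $|\psi|=1$, and
\[
 \int_a^b\psi(s+\sigma)\dd s=\int_a^b\psi(s+\sigma)(1+\sigma')\dd s+O(h)=\int_a^b\psi(s)\dd s+O(h),
\]
with absolute constants. Almost everywhere in $B$ we have $hw'=q\cdot\cc_j$. Summing over the intervals and integrating over the chords gives the required bound $C|q|$ for all $t$.

\section{Appendix. Derivatives of an algebraic phase}\label{a-der}

This appendix begins the proof of the Lemma. Here and in appendix~\ref{a-sum}, constants depend only on $D$. We may assume that $N$ is large and that $\lambda^2\le\ln N$, since otherwise formula~\eq{lemma} is trivial.

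Replace $P(z,w)$ by the product of its distinct irreducible factors that involve $w$. By continuity, $f$ is still a root. Remove the at most $C$ points of $[0,2\pi]$ where the leading coefficient or the discriminant with respect to $w$ vanishes at $z=e^{ik}$. On each remaining open interval $\mathcal I$, the function $f$ is analytic and is a root of one irreducible factor, which we again call $P$.

It suffices to compare the sum and the integral over $\mathcal I$. If $f$ is constant there, they differ by $O(1/N)$, so assume that it is not. Then $f$ is not a polynomial in $k$. Otherwise the numbers $f(k+2\pi\ell)$, $\ell\in\mathbb Z$, would give infinitely many roots of $P(e^{ik},\cdot)$. Hence no derivative $g_r=f^{(r)}$ vanishes identically.

{\it Equations for the derivatives.} Along the curve $P=0$ we have $\frac{\rm d}{{\rm d}k}=iz\bigl(\partial_z-(P_z/P_w)\partial_w\bigr)$. By induction,
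\[
 g_r=\frac{Q_r(z,f)}{P_w(z,f)^{2r-1}},\qquad \deg Q_r\le2Dr,
\]
where $Q_r$ is a polynomial. The resultant of $P$ and $uP_w^{2r-1}-Q_r$ with respect to $w$ is nonzero, because $P$ and $P_w$ are coprime. Its expression as a Sylvester determinant shows that its degree is at most $D$ in $u$ and at most $Cr$ in $z$. After removing a power of $u$, we obtain
\be{Pr}
 \sum_{\alpha=0}^Dp_{r\alpha}(e^{ik})\,g_r^\alpha=0,\qquad \deg p_{r\alpha}\le Cr,\qquad p_{r0}\not\equiv0 .
\ee
This equation also holds for all analytic continuations of $f$. In particular, $f'$ and $f''$ have at most $C$ zeros in $\mathcal I$.

{\it Exceptional set.} Let $Z$ be the set of complex $k$ for which $e^{ik}$ is a zero of the leading coefficient of $P$, of its discriminant, or of a nonzero polynomial $p_{r\alpha}$ with $r\le\ln N$. This set has period $2\pi$ and contains at most $C\ln^2N$ points per period. Put $\eta=N^{-\kappa}$, where $\kappa=\kappa(D)\in(0,1/100]$ is chosen below, and
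\[
 V=\{k\in\mathbb C:\ |{\rm Im}\,k|\le1,\ {\rm dist}(k,Z)\ge\eta\}.
\]
The function $f$ continues analytically along every path in $V$. We claim that for $r\le\ln N$
\be{Harnack}
 |g_r|\ \mbox{changes by a factor of at most}\ \eta^{-Cr}\ \mbox{along any path in }V .
\ee

To prove this, factor a nonzero $p_{r\alpha}$ into linear factors $z-z_0$. On $V$, each ratio $|e^{ik}-z_0|/\max(1,|z_0|)$ lies between $c\eta$ and $C$. So there are numbers $A_\alpha>0$ with
\[
 A_\alpha\eta^{Cr}\le|p_{r\alpha}(e^{ik})|\le A_\alpha\eta^{-Cr},\qquad k\in V .
\]
Since $p_{r0}\ne0$ on $V$, the function $g_r$ has no zeros there. The two largest terms of the vanishing sum~\eq{Pr} differ in modulus by a factor of at most $D$. Hence $\ln|g_r|$ is within $Cr\ln(1/\eta)$ of one of the at most $D^2$ numbers $(\ln A_\alpha-\ln A_\beta)/(\beta-\alpha)$. The values of $\ln|g_r|$ along a path form a connected set covered by at most $D^2$ intervals of length $Cr\ln(1/\eta)$. This proves claim~\eq{Harnack}.

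{\it Good points.} Call a grid point $k_\ell=2\pi\ell/N\in\mathcal I$ {\it good} if $|k_\ell-{\rm Re}\,\zeta|\ge2\eta$ for all $\zeta\in Z$. At most $CN^{1-\kappa}\ln^2N$ grid points are not good.

The disc of radius $\eta$ around a good point lies in $V$. Claim~\eq{Harnack} for $g_1$ and Cauchy's estimate give
\be{upper}
 |g_r(k_\ell)|\le(r-1)!\,\eta^{-C-r}|g_1(k_\ell)|,\qquad r\ge1 .
\ee

The lower bound comes from periodicity. For large $N$, some horizontal line ${\rm Im}\,k=y_0$ with $0\le y_0\le1$ lies in $V$, because $\eta\ln^2N\to0$. The vertical segment from a good point to this line also lies in $V$. Continue $f$ along the segment and then along the line. A shift by $2\pi$ permutes the roots of $P$, so on the line the continuation has period $2\pi p$ for an integer $p\le D$.

The nonzero Fourier frequencies of the continuation are thus at least $1/D$ in modulus. Parseval's identity gives $\|g_r\|_2\ge D^{1-r}\|g_1\|_2$ over a period. Hence $|g_r|\ge D^{1-r}|g_1|$ at some point of the line. Returning to $k_\ell$ by means of claim~\eq{Harnack}, we find
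\be{lower}
 |g_r(k_\ell)|\ge\eta^{Cr}|g_1(k_\ell)|,\qquad 1\le r\le\ln N .
\ee

Put $\phi(x)=f(2\pi x/N)/2\pi$. Its Taylor coefficients at $\ell$ are
\[
 a_r=\frac{(2\pi)^{r-1}g_r(k_\ell)}{r!\,N^r}.
\]
For large $N$ and $r\le\ln N$ we have $r!\le\eta^{-r}$. By formulas~\eq{upper} and~\eq{lower}, the ratio $N^r|a_r|/|g_1(k_\ell)|$ lies between $\eta^{C_1r}$ and $\eta^{-C_1r}$, where $C_1\ge1$ does not depend on $\kappa$. Choose $\kappa=1/(100C_1)$ and write $|f'(k_\ell)|=N^\mu$. Thus at every good point
\be{ar}
 N^{\mu-r-r/100}\le|a_r|\le N^{\mu-r+r/100}.
\ee
The upper bound holds for all $r\ge1$, and the lower bound holds for $r\le\ln N$.

\section{Appendix. Estimate of the exponential sum}\label{a-sum}

This appendix completes the proof of the Lemma. The bilinear argument below is Vinogradov's; see~\cite[Chapter 8]{IK}. We write $e(x)=e^{2\pi ix}$.

{\it Mean value theorem.} Let $\mathcal J_{s,R}(Y)$ be the number of integer solutions of
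\[
 x_1^r+\dots+x_s^r=x_{s+1}^r+\dots+x_{2s}^r\quad(r=1,\dots,R),\qquad 1\le x_i\le Y .
\]
We use the following bound, in which $C_0$ is an absolute constant:
\be{VMV}
 \mathcal J_{s,R}(Y)\le C_0R^{3R^3}\,Y^{2s-R(R+1)/2+R^2/1000},\qquad s=4R^2,\quad R\ge2 .
\ee
For $R\ge129$, Ford~\cite[Theorem 3]{Ford} proves it with the prefactor $R^{2.42R^3}$ for some $s\le3.23R^2$. The inequality $\mathcal J_{s+1,R}\le Y^2\mathcal J_{s,R}$ allows $s$ to be increased. For the finitely many $R<129$, it follows from the theorem of Bourgain, Demeter and Guth~\cite{BDG}, which states that $\mathcal J_{s,R}\le C(s,R,\epsilon)Y^\epsilon(Y^s+Y^{2s-R(R+1)/2})$ for every $\epsilon>0$.

{\it Three ranges.} Since $f'$ and $f''$ have at most $C$ zeros, $\mathcal I$ splits into at most $C$ intervals on which $f'$ is monotone, keeps its sign, and satisfies one of the conditions
\[
 |f'|\le N^{4/5},\qquad N^{4/5}\le|f'|\le N\tau,\qquad |f'|\ge N\tau .
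\]
In the first case, the variation of $e^{if}$ is at most $CN^{4/5}$, so the Riemann sum differs from the integral by $O(N^{-1/5})$. In the third case, the interval has length at most $2/N$, so both are $O(1/N)$. In the second case, integration by parts bounds the integral by $CN^{-4/5}$. It remains to bound the sum in this case.

Put $Y=\lfloor N^{1/3}\rfloor$. Shifting the summation index by $xy$, with $1\le x,y\le Y$, and averaging gives
\be{shift}
 \sum_\ell e(\phi(\ell))=\sum_\ell{}'\,\frac1{Y^2}\sum_{x,y=1}^Ye(\phi(\ell+xy))+O\bigl(Y^2+N^{1-\kappa}\ln^2N\bigr).
\ee
The prime restricts the sum to good points for which $\ell+Y^2$ is still in the range of summation.

Fix such a point. Then $4/5\le\mu\le\lambda\le\sqrt{\ln N}$. Put $R=\lceil4\mu\rceil$, so that $R\le21\mu/4\le\ln N$. Since $2\pi Y^2/N<\eta$, the Taylor series represents $\phi(\ell+xy)$. By formula~\eq{ar}, its terms with $r>R$ contribute at most $\sum_{r>R}N^{\mu-0.32r}=O(N^{-0.3})$. We therefore need to estimate
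\[
 X=\sum_{x,y=1}^Ye\Bigl(\sum_{r=1}^Ra_rx^ry^r\Bigr).
\]

{\it Bilinear estimate.} Let $s=4R^2$, $\mathcal J=\mathcal J_{s,R}(Y)$ and $H_r=sY^r$. For an integer vector $u$ with $1\le u_r\le H_r$, let $\nu(u)$ be the number of solutions of $y_1^r+\dots+y_s^r=u_r$, $r\le R$, with $1\le y_i\le Y$. Then $\sum\nu=Y^s$ and $\sum\nu^2=\mathcal J$. H\"older's inequality in $x$ gives, with suitable $|\chi_x|=1$,
\[
 |X|^s\le Y^{s-1}\sum_u\nu(u)|W(u)|,\qquad W(u)=\sum_{x=1}^Y\chi_x\,e\Bigl(\sum_ra_ru_rx^r\Bigr).
\]
A second application gives
\[
 \Bigl(\sum_u\nu|W|\Bigr)^{2s}\le Y^{s(2s-2)}\mathcal J\sum_u|W(u)|^{2s}.
\]
Expand $|W|^{2s}$. Each vector with components $v_r=x_1^r+\dots+x_s^r-x_{s+1}^r-\dots-x_{2s}^r$ occurs at most $\mathcal J$ times, by the Cauchy--Schwarz inequality. Hence
\be{bil}
 |X|^{2s^2}\le Y^{4s^2-4s}\mathcal J^2\prod_{r=1}^R\Sigma_r,\qquad
 \Sigma_r=\sum_{|v|<H_r}\Bigl|\sum_{u=1}^{H_r}e(a_ruv)\Bigr| .
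\ee

For every $r$ we have $\Sigma_r\le2s^2Y^{2r}$. A better bound holds when
\be{rr}
 1.6\mu\le r\le2.5\mu .
\ee
There are at least $\mu/3$ such integers. Indeed, $r=2$ qualifies for $\mu\le5/4$, and for larger $\mu$ their number is at least $\max(1,\,0.9\mu-1)$.

For these $r$, the upper bound~\eq{ar} gives $|a_r|H_r\le sN^{-\mu/20}\le1/2$ for large $N$, because $s\le C\ln N$. The geometric sum in $\Sigma_r$ is then at most $1/(2|a_rv|)$ for $v\ne0$, and
\[
 \Sigma_r\le H_r+|a_r|^{-1}(1+\ln H_r).
\]
We use $1+\ln H_r\le100H_r^{1/100}$, $Y\ge N^{1/3}/2$ and the lower bound~\eq{ar}. This yields
\[
 \frac{\Sigma_r}{Y^{2r}}\le s\,2^rN^{-r/3}+100\,s\,4^rN^{-\mu+104r/300}\le101\,s\,4^rN^{-\mu/8}.
\]

Substitute these bounds and formula~\eq{VMV} into formula~\eq{bil}:
\[
 \Bigl(\frac{|X|}{Y^2}\Bigr)^{2s^2}\le C_0^2R^{6R^3}\bigl(101s^24^R\bigr)^R\,N^{R^2/1500-\mu^2/24}.
\]
Since $R\le21\mu/4$, the exponent of $N$ is at most $-\mu^2/50$. Take the root of order $2s^2=32R^4$. The root of the prefactor is bounded, and therefore
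\[
 |X|\le CY^2N^{-c/\mu^2}\le CY^2N^{-c/\lambda^2}.
\]
Finally, insert this into formula~\eq{shift} and divide by $N$. All other errors are bounded by fixed negative powers of $N$, and $\lambda\ge1$. Formula~\eq{lemma} follows. \hfill$\square$

\end{document}
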